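\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_{\Omega}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Steklov-type eigenvalues under domain perturbation: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We give a short proof of Lamberti's theorem on the Steklov-type problem related to the Sobolev trace inequality. The theorem states that the elementary symmetric functions of an isolated group of eigenvalues are real-analytic functions of the domain, and gives a Hadamard-type formula for their differentials. We obtain both assertions from one Rayleigh--Ritz inequality between determinants. Its equality case gives analyticity. Applied to the unperturbed eigenfunctions, it gives an upper bound which contains only volume integrals of fixed functions and is attained at the unperturbed domain. The Hadamard formula is the derivative of this bound.

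\vspace{11pt}
\noindent
{\bf Keywords:} Steklov eigenvalues; Hadamard formula; Rayleigh--Ritz method; calibration.

\vspace{6pt}
\noindent
{\bf 2020 Mathematics Subject Classification:} 35P15; 47A55; 49Q10; 35N25.

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set of class $C^2$ with outer unit normal $\nu$. The problem
\begin{equation}\label{classic}
\left\{
\begin{array}{ll}
\Delta u=u, & \text{in }\Omega,\vspace{1mm}\\
\frac{\partial u}{\partial\nu}=\lambda u, & \text{on }\partial\Omega,
\end{array}\right.
\end{equation}
has eigenvalues $0<\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots$, counted with multiplicity, and $1/\lambda_1[\Omega]$ is the squared norm of the trace operator from $W^{1,2}(\Omega)$ to $L^2(\partial\Omega)$.

The shape derivative of $\lambda_1$ was found by Rossi~\cite{rossi}. Higher eigenvalues may be multiple, and then they need not be differentiable. Lamberti~\cite[Thm.~3.2]{lam} showed that their elementary symmetric functions are nevertheless real-analytic, and computed the differentials. His proof rests on an abstract theorem of Lamberti and Lanza de Cristoforis~\cite[Thm.~2.30]{lala} on Hilbert spaces with variable scalar product, followed by a long sequence of integrations by parts. The same scheme is used for a biharmonic Steklov problem by Buoso and Provenzano~\cite{bupr}; see also Lamberti, Pauly and Zaccaron~\cite{lpz} for the underlying Hellmann--Feynman formula. Dambrine, Kateb and Lamboley~\cite{dkl} treat the Wentzell and Steklov problems on smoother domains by differentiating branches of eigenvalues and eigenfunctions. For the Neumann--Poincar\'e operator, Dalla Riva, Lamberti, Luzzini and Musolino~\cite{dllm} replace the abstract theorem by Riesz projections.

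Once analyticity is known, the shortest route to the Hadamard formula that we can assemble from the literature still has four steps. One proves a Hellmann--Feynman formula, differentiates the pulled-back coefficients and surface element, moves the volume terms to the boundary by a Rellich-type identity, and integrates by parts along the boundary. The Eulerian variant uses instead the shape derivatives of the eigenfunctions and the differentiation formula for integrals over moving surfaces ({\it cf.} \cite[Ch.~5]{hepi}).

In this paper we prove Lamberti's theorem, under its original assumptions, without any of these steps. The idea is easiest to see for the first eigenvalue. Extend its eigenfunction $v$ to $\R^N$, and extend $\nu$ to a vector field $X$ with $|X|\le1$. On a perturbed domain $\Omega_t$ we have
\begin{equation}\label{idea}
\lambda_1[\Omega_t]\le
\frac{\int_{\Omega_t}(|\nabla v|^2+v^2)\,dy}{\int_{\partial\Omega_t}v^2\,d\sigma}
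\le
\frac{\int_{\Omega_t}(|\nabla v|^2+v^2)\,dy}{\int_{\Omega_t}\dv(v^2X)\,dy},
\end{equation}
with equality at $t=0$. The two ends therefore have the same derivative at $t=0$, and on the right only the region of integration moves. For higher eigenvalues we replace the quotient by a quotient of determinants.

The ingredients are classical. Differentiating a minimum by freezing the minimizer is the envelope principle; for variational arguments of this kind in shape differentiation see \cite{gms,bfl}. The second inequality in (\ref{idea}) is the calibration argument of minimal surface theory \cite{hala}. For analyticity we use Riesz projections as in Kato~\cite{kato} and in \cite{dllm}, and claim no novelty for that step. What we believe to be new is the derivation of the Hadamard formula, for simple and multiple eigenvalues alike, from the calibrated bound. In Section~\ref{oversec} we also recover the results of \cite{lam} on critical domains.

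\section{Notation and preliminaries}

Let $D$ be a bounded domain of class $C^2$ in $\R^N$. For $u,w$ in the real Sobolev space $W^{1,2}(D)$ we set
$$
a_D(u,w)=\int_D(\nabla u\cdot\nabla w+uw)\,dy,\qquad
b_D(u,w)=\int_{\partial D}uw\,d\sigma .
$$
Thus $a_D$ is the scalar product of $W^{1,2}(D)$, and problem (\ref{classic}) on $D$ means that $a_D(u,w)=\lambda b_D(u,w)$ for all $w$. The operator $T$ defined by $a_D(Tu,w)=b_D(u,w)$ is self-adjoint and non-negative, and it is compact because the trace operator is. Its non-zero eigenvalues are the numbers $1/\lambda_j[D]$, so that
\begin{equation}\label{minmax}
\frac1{\lambda_j[D]}=\max_{\substack{E\subset W^{1,2}(D)\\ \dim E=j}}\ \min_{u\in E\setminus\{0\}}\frac{b_D(u,u)}{a_D(u,u)} .
\end{equation}

We shall use three textbook facts.
\begin{itemize}
\item[(a)] A weak solution of $\Delta v=v$ in $D$ with Neumann datum in $H^{1/2}(\partial D)$ belongs to $W^{2,2}(D)$; see \cite[Ch.~2]{gris}. In particular, as in \cite{lam}, every eigenfunction $v$ is in $W^{2,2}(D)$ and satisfies $\partial v/\partial\nu=\lambda v$ in the sense of traces. It can be extended to a function in $W^{2,2}(\R^N)$. We write $\nabla_Tv$ for the tangential part of the trace of $\nabla v$.
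\item[(b)] There is a compactly supported vector field $X\in C^1(\R^N;\R^N)$ with $|X|\le1$ in $\R^N$, and with $X=\nu$ and $\dv X=H$ on $\partial D$. Here $H$ is the sum of the principal curvatures of $\partial D$. It suffices to multiply the gradient of the signed distance, which is a $C^2$ function near $\partial D$, by a cut-off function; see \cite[Lemmas~14.16, 14.17]{gitr}.
\item[(c)] Bounded multilinear maps, inversion in a Banach algebra, and the square root of strictly positive functions in $C(K)$, $K$ compact, are real-analytic. So are compositions of real-analytic maps.
\end{itemize}

We fix a number $s>0$, which will vary only at the end of the proof of Theorem~\ref{sym}. For $n\in\mathbb N$ and positive definite symmetric $n\times n$ matrices $A,B$, we set
$$
L_n[D]=\sum_{j=1}^n\log(s+\lambda_j[D]),\qquad
R(A,B)=\log\frac{\det(A+sB)}{\det B}.
$$
The Rayleigh--Ritz inequality then takes the following form.

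\begin{lem}\label{ritz}
Let $w_1,\dots,w_n\in W^{1,2}(D)$ and $A=(a_D(w_i,w_j))$. Let $B$ be a symmetric matrix such that $0<B\le(b_D(w_i,w_j))$ in the sense of quadratic forms. Then
$$L_n[D]\le R(A,B).$$
Equality holds if $B=(b_D(w_i,w_j))$ and the $w_i$ span the same space as the first $n$ eigenfunctions.
\end{lem}

\noindent{\bf Proof.}
The $w_i$ are linearly independent because $B>0$. We may change basis in their span and transform $A$ and $B$ by the corresponding congruence, since this affects neither the assumptions nor $R(A,B)$. So we may assume that $B=I$ and $A=\diag(\rho_j)$ with $0<\rho_1\le\dots\le\rho_n$. For $w=\xi_1w_1+\dots+\xi_jw_j$ we have
$$a_D(w,w)\le\rho_j|\xi|^2\le\rho_j\,b_D(w,w).$$
Hence $\lambda_j[D]\le\rho_j$ by (\ref{minmax}), and $L_n[D]\le\sum_j\log(s+\rho_j)=R(A,B)$. For the last assertion, take as a basis the orthonormal eigenfunctions, for which $A=I$ and $B=\diag(1/\lambda_j[D])$.\hfill$\Box$

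\section{Domain perturbation}

We fix a bounded domain $\Omega$ of class $C^2$. Let $\A$ be the set of the injective maps $\phi\in C^2(\bar\Omega;\R^N)$ such that $\det\nabla\phi\ne0$ on $\bar\Omega$. By the Inverse Function Theorem and compactness, such a map extends to a $C^2$ diffeomorphism of a neighborhood of $\bar\Omega$ onto its image. Hence $\phi(\Omega)$ is a bounded domain of class $C^2$, and $|\phi(x)-\phi(x')|\ge c|x-x'|$ on $\bar\Omega$ for some $c>0$. Since the $C^2$ norm controls the Lipschitz constant on $\bar\Omega$, the set $\A$ is open in $C^2(\bar\Omega;\R^N)$.

We write $\lambda_j[\phi]$ and $L_n[\phi]$ for $\lambda_j[\phi(\Omega)]$ and $L_n[\phi(\Omega)]$. For a finite set $F\subset\mathbb N$ and $h=1,\dots,|F|$, we define
\begin{gather*}
\A[F]=\{\phi\in\A:\ \lambda_j[\phi]\ne\lambda_l[\phi]\ \text{ whenever } j\in F,\ l\notin F\},\\
\Lambda_{F,h}[\phi]=\sum_{S\subset F,\ |S|=h}\ \prod_{j\in S}\lambda_j[\phi].
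\end{gather*}

\begin{thm}[Lamberti \cite{lam}]\label{sym}
The set $\A[F]$ is open in $C^2(\bar\Omega;\R^N)$, and each $\Lambda_{F,h}$ is real-analytic on it. Suppose that $\phi\in\A[F]$ and that $\lambda_j[\phi]=\lambda$ for all $j\in F$. Let $\{v_l\}_{l\in F}$ be a basis of the eigenspace of $\lambda$, orthonormal in $W^{1,2}(\phi(\Omega))$. Then
\begin{equation}\label{sym2}
\dd\Lambda_{F,h}(\phi)[\psi]=\lambda^h\binom{|F|-1}{h-1}\sum_{l\in F}\int_{\partial\phi(\Omega)}g_l\,(\psi\circ\phi^{-1})\cdot\nu\,d\sigma
\end{equation}
for every $\psi\in C^2(\bar\Omega;\R^N)$, where
\begin{equation}\label{density}
g_l=|\nabla_Tv_l|^2+\big(1-\lambda_l[\phi]H-\lambda_l[\phi]^2\big)v_l^2
\end{equation}
and $H$ is the sum of the principal curvatures of $\partial\phi(\Omega)$.
\end{thm}

For the proof, we first record that the change of variables $y=\phi(x)$ turns $a_{\phi(\Omega)}$ and $b_{\phi(\Omega)}$ into the following forms on $W^{1,2}(\Omega)$:
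\begin{align*}
a_\phi(u,w)&=\int_\Omega(M_\phi\nabla u\cdot\nabla w+uw)\,|\det\nabla\phi|\,dx,\\
b_\phi(u,w)&=\int_{\partial\Omega}uw\,(M_\phi\nu\cdot\nu)^{1/2}\,|\det\nabla\phi|\,d\sigma,
\end{align*}
where $M_\phi=(\nabla\phi)^{-1}(\nabla\phi)^{-T}$. We never compute the derivatives of these forms. We need only two qualitative properties.

First, by (c), the coefficients are real-analytic functions of $\phi$ in the sup-norm. Hence $a_\phi$ and $b_\phi$, regarded as bounded operators on $W^{1,2}(\Omega)$, are real-analytic in $\phi$. Since $a_\phi$ is coercive, so is $T_\phi=a_\phi^{-1}b_\phi$, the pull-back of the operator $T$ of $\phi(\Omega)$.

Second, the coefficients are uniformly positive (definite). Thus, given $\phi_0\in\A$ and $\varepsilon>0$, we have $(1-\varepsilon)a_{\phi_0}\le a_\phi\le(1+\varepsilon)a_{\phi_0}$ for $\phi$ near $\phi_0$, and likewise for $b_\phi$. By (\ref{minmax}), each $\lambda_j[\cdot]$ is continuous on $\A$.

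Our only tool from shape calculus is the familiar rule for a volume integral over a moving region, which we prove for the integrands we need. Given $\phi\in\A$ and $\psi\in C^2(\bar\Omega;\R^N)$, we set for small $|t|$
$$\phi_t=\phi+t\psi,\qquad D_t=\phi_t(\Omega),\qquad \zeta_t=\psi\circ\phi_t^{-1},$$
and we denote by $\nu_t$ the outer unit normal to $\partial D_t$. We omit the subscript when $t=0$.

\begin{lem}\label{volume}
Let $f$ be a finite sum of products $cuw$, where $u,w\in W^{1,2}(\R^N)$ and $c$ is bounded and uniformly continuous on $\R^N$. Then, for small $|t|$,
$$
\frac{d}{dt}\int_{D_t}f\,dy=\int_{\partial D_t}f\,\zeta_t\cdot\nu_t\,d\sigma .
$$
\end{lem}

\noindent{\bf Proof.}
For small $|\tau|$ we have
$$\int_{D_{t+\tau}}f\,dy=\int_{D_t}f(y+\tau\zeta_t(y))\det(I+\tau\nabla\zeta_t(y))\,dy.$$
If $f$ is smooth, the derivative at $\tau=0$ is $\int_{D_t}\dv(f\zeta_t)\,dy$, and the formula follows. In general, by (\ref{minmax}) with $j=1$,
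$$
\int_{D_t}|cuw|\,dy+\int_{\partial D_t}|cuw|\,d\sigma\le
\Big(1+\frac1{\lambda_1[\phi_t]}\Big)\|c\|_\infty\|u\|_{W^{1,2}(\R^N)}\|w\|_{W^{1,2}(\R^N)},
$$
and the constant is bounded for small $|t|$ by the continuity of $\lambda_1[\cdot]$. So if we mollify $c$, $u$ and $w$, both integrals in the statement converge uniformly in $t$, and the formula passes to the limit.\hfill$\Box$\\

\noindent{\bf Proof of Theorem~\ref{sym}.}
We first study $L_n$ on the open set
$$U_n=\{\phi\in\A:\ \lambda_n[\phi]<\lambda_{n+1}[\phi]\}.$$

{\it Step 1: $L_n$ is real-analytic on $U_n$.}
Let $\phi_0\in U_n$. By continuity, there is a circle $\Gamma\subset\mathbb C$ which, for all $\phi$ near $\phi_0$, has the points $1/\lambda_1[\phi],\dots,1/\lambda_n[\phi]$ inside and the interval $[0,1/\lambda_{n+1}[\phi]]$ outside. By the Spectral Theorem and Cauchy's formula, the operator
$$
\Pi_\phi=\frac1{2\pi i}\oint_\Gamma(z-T_\phi)^{-1}dz,
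$$
computed in the complexification of $W^{1,2}(\Omega)$, acts on $W^{1,2}(\Omega)$ as the $a_\phi$-orthogonal projection onto the span $E_\phi$ of the first $n$ eigenfunctions of $T_\phi$. It is real-analytic in $\phi$, by (c) applied in the Banach algebra of continuous operator-valued functions on $\Gamma$.

Let $u_1,\dots,u_n$ be a basis of $E_{\phi_0}$. For $\phi$ near $\phi_0$ the functions $w_i=\Pi_\phi u_i$ remain linearly independent, so they form a basis of $E_\phi$. The equality case of Lemma~\ref{ritz} gives
$$L_n[\phi]=R\big((a_\phi(w_i,w_j)),\,(b_\phi(w_i,w_j))\big),$$
and the right-hand side is real-analytic in $\phi$.

\medskip
{\it Step 2: the differential of $L_n$.}
Let $\phi\in U_n$ and $\psi\in C^2(\bar\Omega;\R^N)$, and write $\lambda_j=\lambda_j[\phi]$. Let $v_1,v_2,\dots$ be any sequence of eigenfunctions associated with $\lambda_1,\lambda_2,\dots$, orthonormal in $W^{1,2}(D)$, and define $g_j$ by (\ref{density}). Extend each $v_j$ to $\R^N$ as in (a), and let $X$ be the field given by (b) for $D$. For $i,j\le n$ set
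$$
A_{ij}(t)=\int_{D_t}(\nabla v_i\cdot\nabla v_j+v_iv_j)\,dy,\qquad
B_{ij}(t)=\int_{D_t}\dv(v_iv_jX)\,dy .
$$
These functions are differentiable by Lemma~\ref{volume}. For $w=\sum_{i\le n}\xi_iv_i$, the Divergence Theorem and $|X|\le1$ give
$$
\sum_{i,j}B_{ij}(t)\xi_i\xi_j=\int_{\partial D_t}w^2\,X\cdot\nu_t\,d\sigma\le b_{D_t}(w,w),
$$
with equality at $t=0$. In particular $B(0)=\diag(1/\lambda_j)$, so $B(t)>0$ for small $|t|$. Lemma~\ref{ritz} now yields
$$
L_n[\phi_t]\le R(A(t),B(t)),\qquad\text{with equality at }t=0 .
$$
Both sides are differentiable and their difference has a minimum at $t=0$, so their derivatives agree there. Since $A(0)=I$ and $(\log\det C)'=\operatorname{tr}(C^{-1}C')$, we obtain
\begin{align*}
\dd L_n(\phi)[\psi]
&=\sum_{j=1}^n\Big(\frac{A_{jj}'(0)+sB_{jj}'(0)}{1+s/\lambda_j}-\lambda_jB_{jj}'(0)\Big)\\
&=\sum_{j=1}^n\frac{\lambda_j}{s+\lambda_j}\big(A_{jj}'(0)-\lambda_jB_{jj}'(0)\big).
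\end{align*}
On $\partial D$ we have $|\nabla v_j|^2=|\nabla_Tv_j|^2+\lambda_j^2v_j^2$ and $\dv(v_j^2X)=(2\lambda_j+H)v_j^2$, by (a) and (b). Hence $|\nabla v_j|^2+v_j^2-\lambda_j\dv(v_j^2X)=g_j$ on $\partial D$, and Lemma~\ref{volume} gives
\begin{equation}\label{dL}
\dd L_n(\phi)[\psi]=\sum_{j=1}^n\frac{\lambda_j}{s+\lambda_j}\int_{\partial D}g_j\,\zeta\cdot\nu\,d\sigma .
\end{equation}

\medskip
{\it Step 3: conclusion.}
Let $m=|F|$ and $\epsilon_n=\chi_F(n)-\chi_F(n+1)$, where $\chi_F$ is the indicator function of $F$. Since the eigenvalues are ordered, $\A[F]$ is the intersection of the finitely many sets $U_n$ with $\epsilon_n\ne0$. Hence it is open. Since $\sum_{n\ge j}\epsilon_n=\chi_F(j)$, we have
$$
p_s[\phi]:=s^m+\sum_{h=1}^m\Lambda_{F,h}[\phi]\,s^{m-h}=\prod_{j\in F}(s+\lambda_j[\phi])=\exp\sum_n\epsilon_nL_n[\phi].
$$
By Step 1, $p_s$ is real-analytic on $\A[F]$ for every $s>0$. Taking $s=1,\dots,m$ and solving the Vandermonde system, we see that every $\Lambda_{F,h}$ is real-analytic. By (\ref{dL}), applied with the same sequence $(v_j)$ for all $n$,
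\begin{equation}\label{dp}
\sum_{h=1}^m\dd\Lambda_{F,h}(\phi)[\psi]\,s^{m-h}
=p_s[\phi]\sum_{l\in F}\frac{\lambda_l}{s+\lambda_l}\int_{\partial D}g_l\,\zeta\cdot\nu\,d\sigma
\end{equation}
for all $s>0$. Finally, let $\lambda_l=\lambda$ for all $l\in F$, and choose the sequence $(v_j)$ so that it contains the basis given in the statement. Then $p_s[\phi]\lambda_l/(s+\lambda_l)=\lambda(s+\lambda)^{m-1}$, and comparing the coefficients of $s^{m-h}$ in (\ref{dp}) gives (\ref{sym2}).\hfill$\Box$

\begin{rem}
Formula (\ref{dp}) holds at every $\phi\in\A[F]$, whether or not the eigenvalues with indices in $F$ coincide. With the convention $\Lambda_{F\setminus\{l\},0}=1$, it says that
$$
\dd\Lambda_{F,h}(\phi)[\psi]=\sum_{l\in F}\lambda_l[\phi]\,\Lambda_{F\setminus\{l\},h-1}[\phi]\int_{\partial D}g_l\,\zeta\cdot\nu\,d\sigma .
$$
\end{rem}

\section{Overdetermined problems}\label{oversec}

Let $V[\phi]=a_\phi(1,1)$ and $P[\phi]=b_\phi(1,1)$ be the volume and the perimeter of $\phi(\Omega)$. Both are real-analytic on $\A$. A map $\phi\in\A[F]$ is called critical for $\Lambda_{F,h}$ under volume constraint if $\ker\dd V(\phi)\subset\ker\dd\Lambda_{F,h}(\phi)$. Criticality under perimeter constraint is defined in the same way, with $P$ in place of $V$. For completeness we deduce the characterization of critical maps given in \cite{lam}. The symmetry argument for balls comes from \cite{lalacri}.

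\begin{thm}[Lamberti \cite{lam}]
Let $\phi$, $\lambda$ and $g_l$ be as in Theorem~\ref{sym}, let $g=\sum_{l\in F}g_l$, and let $1\le h\le|F|$.
\begin{itemize}
\item[(i)] The map $\phi$ is critical for $\Lambda_{F,h}$ under volume constraint if and only if $g$ is constant almost everywhere on $\partial\phi(\Omega)$.
\item[(ii)] It is critical under perimeter constraint if and only if $g$ is a constant multiple of $H$ almost everywhere on $\partial\phi(\Omega)$.
\item[(iii)] Both conditions hold when $\phi(\Omega)$ is a ball.
\end{itemize}
\end{thm}

\noindent{\bf Proof.}
We have $P[\phi_t]\ge\int_{D_t}\dv X\,dy$ with equality at $t=0$, so the two sides have the same derivative there. Lemma~\ref{volume}, with $u=w$ a cut-off function equal to $1$ on a large ball, then gives
$$
\dd V(\phi)[\psi]=\int_{\partial D}\zeta\cdot\nu\,d\sigma,\qquad
\dd P(\phi)[\psi]=\int_{\partial D}H\,\zeta\cdot\nu\,d\sigma .
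$$
A linear functional vanishes on the kernel of another exactly when it is a multiple of it. Since $\zeta$ can be any smooth vector field, (i) and (ii) follow from (\ref{sym2}).

Now let $D$ be a ball, which we may center at the origin, so that $H$ is a non-zero constant. Each $g_l$ is quadratic in $v_l$, so $g$ does not depend on the choice of the orthonormal basis. For any orthogonal transformation $O$, the functions $v_l\circ O$ form another such basis, and therefore $g\circ O=g$ almost everywhere. Averaging over $O$ shows that $g$ is constant almost everywhere, which proves (iii).\hfill$\Box$

\end{document}
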